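\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{eucal}

\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\defn}[1]{\emph{#1}}
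\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{Pre-Galois categories and splitting towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harman and Snowden proved that every pre-Galois category is the category of finitary smooth $G$-sets for an admissible group $G$. We give a short proof directly from the axioms. It is modeled on the construction of splitting fields, and needs neither Fra\"iss\'e's theorem nor a reduction to countable categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Grothendieck \cite[Exp.~V]{SGA1} characterized the categories of finite continuous actions of profinite groups. His axioms concern a category together with a fiber functor to finite sets, and the group is the automorphism group of this functor. Harman and Snowden \cite{HS1} found axioms that make no mention of a fiber functor, and showed that they still force the category to come from a group. The group need not be profinite: it can be the infinite symmetric group, for instance, or any other oligomorphic group. Their theorem has been used to attach groups to pre-Tannakian categories \cite{HS3} and to regular categories \cite{Sno}.

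The difficulty in the theorem is to produce a fiber functor with enough automorphisms. In this note we do this by an elementary construction, and so obtain a short and self-contained proof.

\subsection{Pre-Galois categories}

In a category with finite co-products, call an object \defn{empty} if it is initial. An \defn{atom} is a non-empty object that is not a co-product of two non-empty objects. We restate the axioms of \cite[Definitions~1.1 and~3.1]{HS1}, keeping their lettering.

\begin{definition} \label{defn:pregalois}
A \defn{pre-Galois category} is an essentially small category such that:
\begin{enumerate}
\item Finite co-products exist.
\item Each object decomposes as a co-product of finitely many atoms.
\item For each atom $A$, the functor $\Hom(A,-)$ preserves binary co-products.
\item Finite limits exist.
\item A monic map between atoms is invertible.
\item A fiber product of two atoms over a third atom is non-empty.
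\item The final object is an atom.
\item Each equivalence relation $R \subset X \times X$ has a quotient $X \to X/R$, and is the kernel pair of this map.
\end{enumerate}
\end{definition}

In (h), an equivalence relation is a subobject $R$ of $X \times X$ such that $\Hom(T,R)$ is an equivalence relation on the set $\Hom(T,X)$ for all $T$. The kernel pair of $X \to Y$ is $X \times_Y X$.

\subsection{The main theorem}

A topological group $G$ is \defn{admissible} (or \defn{pro-oligomorphic}) if it is Hausdorff, every neighborhood of the identity contains an open subgroup, and $U \backslash G/V$ is finite for all open subgroups $U$ and $V$. Let $\bS(G)$ be the category of $G$-sets that are \defn{smooth} (stabilizers are open) and \defn{finitary} (there are finitely many orbits). We prove the following result, which is \cite[Theorem~1.2]{HS1}.

\begin{theorem}[Harman--Snowden] \label{mainthm}
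For every pre-Galois category $\cB$ there exist an admissible group $G$ and an equivalence $\cB \cong \bS(G)$.
\end{theorem}

No countability assumption is made. The proof also yields the two refinements in \cite[Theorem~6.15]{HS1}: a classification when axiom~(h) is dropped (Remark~\ref{rmk:no-h}), and a first-countable group when $\cB$ has countably many isomorphism classes (Remark~\ref{rmk:countable}).

\subsection{Overview of proof}

If $L/k$ is a normal field extension, then any two $k$-embeddings of a field $K$ into $L$ differ by an automorphism of $L$, although there may be no embeddings at all. We build functors $\cB \to \Set$ that behave in the same way.

Given an atom $A$, choose a map of atoms $p \colon A' \to A$ that factors through each atomic summand of $A \times A$, viewed over $A$ by one of the projections. This is our substitute for a splitting field. For any two maps $a$ and $b$ from $A$ to an atom, the equation $af=bp$ has a solution $f$. Iterating gives a tower
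\begin{displaymath}
A=A_0 \xleftarrow{\ p_0\ } A_1 \xleftarrow{\ p_1\ } A_2 \xleftarrow{\ p_2\ } \cdots
\end{displaymath}
and a functor $F=\varinjlim \Hom(A_n,-)$. We can now solve $af_0=bp_0$, and then $f_nf_{n+1}=p_np_{n+1}$ for $n=0,1,\ldots$ in turn. The $f_n$ form a second tower, which agrees with the first on its even terms and also on its odd terms. These two identifications differ by an automorphism of $F$ that carries $a$ to $b$.

The functor $F$ may vanish on some atoms. An ultraproduct over all starting atoms $A$ repairs this, and its automorphism group is the group we want.

\subsection{Relation to previous work}

The proof in \cite{HS1} has two rounds. In the first, $\cB$ has countably many isomorphism classes. One translates the axioms to the opposite of the category of atoms, applies a categorical Fra\"iss\'e theorem imported from \cite[Appendix~A]{HS2}, and reconstructs $\cB$ from the Fra\"iss\'e limit. In the second, one uses the fact that objects have finitely many quotients to write a general $\cB$ as a 2-colimit of countable pre-Galois subcategories, takes an ultraproduct of their groups, and carries out another reconstruction.

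The towers remove the whole first round, along with the theory of quotients, the subcategories, and the 2-colimit. The reason is that we do not ask a tower to be universal. A Fra\"iss\'e sequence must eventually meet every object and every extension problem, so these have to be enumerated and scheduled. Our towers solve only the problems that come from their own terms, and all the problems posed by $A_n$ are solved at once in $A_{n+1}$.

There is an older parallel in topos theory. Blass and \v{S}\v{c}edrov \cite{BS} described coherent Boolean toposes in terms of continuous group actions, and Caramello \cite[Theorem~3.1]{Car} generalized this to complete atomic theories that possess a suitable homogeneous model. To approach Theorem~\ref{mainthm} from that side, one must pass from $\cB$ to a topos and back, and obtain the homogeneous model from model theory. We use neither sheaves nor logic.

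Several ingredients below are borrowed. The preliminary facts in Lemma~\ref{lem:atoms} are essentially in \cite[\S\S 3--4]{HS1}. The use of an ultraproduct comes from \cite[Lemma~6.20]{HS1}. The reconstruction in \S \ref{s:recon}, by graphs and kernel pairs, is the usual one, and is close to \cite[Lemmas~6.17 and~6.19]{HS1}. The equations $f_nf_{n+1}=p_np_{n+1}$ are a form of the back-and-forth method, and the towers imitate the standard construction of strongly homogeneous models as unions of elementary chains (see \cite{Hod} for background). Our contribution is to observe that each link of such a chain can be taken to be a single atom (Proposition~\ref{prop:split}), and that the few lines of Proposition~\ref{prop:tower} can then take the place of Fra\"iss\'e theory. No result from the works above is assumed in the proof.

\subsection{Outline}

We construct splitting maps in \S \ref{s:atoms} and the fiber functor in \S \ref{s:homog}. The proof of Theorem~\ref{mainthm} is completed in \S \ref{s:recon}.

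\subsection{Notation}

The following conventions are in force throughout.
\begin{description}[align=right,labelwidth=2cm,leftmargin=!]
\item[$\cB$] a pre-Galois category, which we may and do assume is small
\item[$\bzero$, $\bone$] the initial and final objects of $\cB$
\item[$\Aut(F)$] the group of natural automorphisms of a functor $F$
\item[$G_x$] the stabilizer in $G$ of a point $x$
\end{description}
The word ``axiom'' always refers to Definition~\ref{defn:pregalois}.

\section{Atoms} \label{s:atoms}

This section records some immediate consequences of the axioms, and then constructs the analog of a splitting field.

\subsection{Basic properties}

By axiom~(b), a non-empty object has an atomic summand. We use this without further comment.

\begin{lemma} \label{lem:atoms}
Let $A$ be an atom.
\begin{enumerate}
\item The functor $\Hom(A,-)$ preserves finite limits and finite co-products.
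\item Two maps $u,v \colon A \to Y$ with non-empty equalizer are equal. In particular, each map from an atom to $A$ is epic.
\item Given maps of atoms $t_i \colon R_i \to A$ for $1 \le i \le k$, there is a map of atoms $A' \to A$ that factors through every $t_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Representable functors preserve limits, so by axiom~(c) we need only show that $H=\Hom(A,\bzero)$ is empty. Applied to $\bzero \amalg \bzero=\bzero$, that axiom says that the fold map $H \amalg H \to H$ is bijective. Hence $H=\emptyset$.

(b) The inclusion of a summand is always monic: by axiom~(b) this can be tested on maps out of atoms, where it follows from axiom~(c). Thus if $E_0$ is an atomic summand of the equalizer $E$, then $E_0 \to E \to A$ is monic, and so invertible by axiom~(e). As it equalizes $u$ and $v$, we get $u=v$. For the second statement, if $uw=vw$ for a map of atoms $w \colon W \to A$, then $W$ maps to $E$, so $E$ is non-empty by~(a).

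(c) For $k=0$ take $A'=A$. If $B \to A$ works for $t_1, \ldots, t_{k-1}$, let $A'$ be an atomic summand of $B \times_A R_k$, which is non-empty by axiom~(f).
\end{proof}

\subsection{Splitting maps}

The proof rests on the following notion.

\begin{definition}
A map of atoms $p \colon A' \to A$ is a \defn{splitting map} if, for every atom $X$ and all maps $a,b \colon A \to X$, there is a map $f \colon A' \to A$ with $af=bp$.
\end{definition}

\begin{proposition} \label{prop:split}
Every atom $A$ admits a splitting map $p \colon A' \to A$.
\end{proposition}

\begin{proof}
Decompose $A \times A$ into atoms $R_1, \ldots, R_k$, and let $s_i, t_i \colon R_i \to A$ be the two projections. Lemma~\ref{lem:atoms}(c) provides a map of atoms $p \colon A' \to A$ and maps $r_i \colon A' \to R_i$ with $p=t_ir_i$ for all $i$.

Let $a,b \colon A \to X$ be maps to an atom. By axiom~(f), the fiber product of $a$ and $b$ has an atomic summand $W$. By Lemma~\ref{lem:atoms}(a), the map $W \to A \times A$ factors through a map $w \colon W \to R_i$ for some $i$. We have $as_iw=bt_iw$, and so $as_i=bt_i$ by Lemma~\ref{lem:atoms}(b). Therefore $f=s_ir_i$ satisfies $af=bt_ir_i=bp$.
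\end{proof}

The next two examples are only for illustration.

\begin{example}
Let $\cB$ be the category of finite \'etale schemes over a field $k$. If $K/k$ is a finite separable extension with normal closure $L$, then $\Spec(L) \to \Spec(K)$ is a splitting map. So is the identity of $\Spec(L)$, and thus there is no need to iterate in classical Galois theory.
\end{example}

\begin{example}
Let $\cB=\bS(\Aut(\bQ,<))$. Its category of atoms is opposite to the category of finite total orders and embeddings \cite[\S 7.3]{HS1}. An inclusion of orders $S \subset S'$ gives a splitting map exactly when every isomorphism between subsets of $S$ extends to an embedding $S \to S'$. If $S$ has $n \ge 1$ points, this can be arranged by inserting $n$ new points in each of its $n+1$ gaps. Iterating produces a chain with union $(\bQ,<)$. Every term of the chain is rigid, so the automorphisms appear only in the limit.
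\end{example}

\section{Homogeneous functors} \label{s:homog}

We now construct the fiber functor, first for one atom at a time and then for all atoms together.

\subsection{Splitting towers}

The functors we seek are of the following kind.

\begin{definition}
A functor $F \colon \cB \to \Set$ is \defn{homogeneous} if it preserves finite limits and finite co-products, and $\Aut(F)$ has at most one orbit on $F(X)$ for each atom $X$.
\end{definition}

\begin{proposition} \label{prop:tower}
For every atom $A$ there is a homogeneous functor $F$ with $F(A) \ne \emptyset$.
\end{proposition}

\begin{proof}
Starting from $A_0=A$, choose splitting maps $p_n \colon A_{n+1} \to A_n$ for all $n \ge 0$, and put
\begin{displaymath}
F(Y) = \varinjlim_n \Hom(A_n, Y).
\end{displaymath}
Write $[u] \in F(Y)$ for the class of $u \colon A_n \to Y$, so that $[u]=[up_n]$. The set $F(A)$ contains $[\id_A]$. Filtered colimits of sets commute with finite limits and with co-products, so $F$ preserves finite limits and finite co-products by Lemma~\ref{lem:atoms}(a).

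Let $X$ be an atom. Any two elements of $F(X)$ are represented by maps $a,b \colon A_m \to X$ for a common $m$. Deleting the first $m$ terms of the tower does not change $F$, so we may suppose $m=0$. We choose maps $f_n \colon A_{n+1} \to A_n$ such that
\begin{equation} \label{eq:zigzag}
af_0=bp_0, \qquad f_nf_{n+1}=p_np_{n+1} \quad \text{for all $n \ge 0$.}
\end{equation}
To get $f_0$, apply the splitting property of $p_0$ to the pair $(a,b)$. To get $f_{n+1}$, apply the splitting property of $p_{n+1}$ to the pair $f_n,p_n \colon A_{n+1} \to A_n$.

Let $F'$ be defined in the same way as $F$, but with the $f_n$ as transition maps. Write $[u]'$ for classes in $F'$, so that $[u]'=[uf_n]'$. By \eqref{eq:zigzag}, the two towers have the same composite maps $A_{n+2} \to A_n$. Both colimits can be computed from the even terms alone, or from the odd terms alone. This gives two natural isomorphisms $\alpha, \beta \colon F \to F'$, where for $u \colon A_n \to Y$ we have
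\begin{displaymath}
\alpha[u]=[u]' \quad \text{if $n$ is even,} \qquad\qquad \beta[u]=[u]' \quad \text{if $n$ is odd.}
\end{displaymath}
Now
\begin{displaymath}
\alpha[a]=[a]'=[af_0]'=[bp_0]'=\beta[bp_0]=\beta[b],
\end{displaymath}
and so the automorphism $\beta^{-1}\alpha$ of $F$ carries $[a]$ to $[b]$.
\end{proof}

\subsection{The fiber functor}

We next combine the functors coming from different towers.

\begin{proposition} \label{prop:fiber}
There is a homogeneous functor $\omega$ with $\omega(X) \ne \emptyset$ for every atom $X$.
\end{proposition}

\begin{proof}
Let $I$ be the set of atoms. For each $A \in I$, choose a homogeneous functor $F_A$ with $F_A(A) \ne \emptyset$. For an atom $X$, let $I_X \subset I$ be the set of atoms that admit a map to $X$. Note that $F_A(X) \ne \emptyset$ for $A \in I_X$. Since $\bone$ is an atom by axiom~(g), Lemma~\ref{lem:atoms}(c) applied to $\bone$ shows that any finitely many of the sets $I_X$ have a common element. So some ultrafilter $\cU$ on $I$ contains them all. Define
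\begin{displaymath}
\omega(Y) = \varinjlim_{J \in \cU} \, \prod_{A \in J} F_A(Y).
\end{displaymath}
Thus an element of $\omega(Y)$ is a family $y_A \in F_A(Y)$ defined for $\cU$-almost all $A$, and two families are identified if they agree almost everywhere.

Products and filtered colimits commute with finite limits, so $\omega$ preserves finite limits. We have $\omega(\bzero)=\emptyset$ because $\emptyset \notin \cU$. As $\cU$ is an ultrafilter, a family in $F_A(Y) \amalg F_A(Z)$ lies almost everywhere in exactly one of the two summands. Hence $\omega$ preserves finite co-products.

Let $X$ be an atom. Then $\omega(X) \ne \emptyset$ since $I_X \in \cU$. Given two elements $(x_A)$ and $(y_A)$ of $\omega(X)$, choose $g_A \in \Aut(F_A)$ with $g_Ax_A=y_A$ wherever both families are defined, and put $g_A=1$ elsewhere. Acting coordinatewise, $(g_A)$ is an automorphism of $\omega$ that carries the first element to the second.
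\end{proof}

\section{Reconstruction} \label{s:recon}

Fix $\omega$ as in Proposition~\ref{prop:fiber}, and put $G=\Aut(\omega)$. We finish by showing that $G$ is admissible and that $\omega$ identifies $\cB$ with $\bS(G)$.

\subsection{The topology}

The group $G$ acts on each set $\omega(X)$, and each map $\omega(u)$ is equivariant. By Proposition~\ref{prop:fiber}, we have the following description of orbits.
\begin{itemize}[leftmargin=1.2cm]
\item[($\ast$)] If $X$ is the co-product of atoms $X_1, \ldots, X_n$, then the orbits of $G$ on $\omega(X)$ are $\omega(X_1), \ldots, \omega(X_n)$. In particular, each $G$-stable subset of $\omega(X)$ has the form $\omega(X')$ for a summand $X'$ of $X$.
\end{itemize}
Let $\sE$ be the set of stabilizers $G_x$, for $X \in \cB$ and $x \in \omega(X)$. By ($\ast$), each of them arises with $X$ an atom. The set $\sE$ is stable under conjugation. It is also stable under finite intersections, because $\omega(\bone)$ is a point and $G_x \cap G_y$ is the stabilizer of $(x,y) \in \omega(X) \times \omega(Y)=\omega(X \times Y)$. So there is a group topology on $G$ in which $\sE$ is a basis of neighborhoods of the identity.

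\begin{lemma} \label{lem:admissible}
The group $G$ is admissible, and $\omega$ defines a functor $\cB \to \bS(G)$.
\end{lemma}

\begin{proof}
The members of $\sE$ are open subgroups. An automorphism of $\omega$ lying in all of them is the identity, so $G$ is Hausdorff. Let $U$ and $V$ be open subgroups. Choose atoms $X$ and $Y$ and points $x \in \omega(X)$ and $y \in \omega(Y)$ with $G_x \subset U$ and $G_y \subset V$. The set $G_x \backslash G/G_y$ is in bijection with the set of orbits on $G/G_x \times G/G_y \cong \omega(X \times Y)$, which is finite by ($\ast$). Hence its quotient $U \backslash G/V$ is finite. Finally, the values of $\omega$ are smooth by the choice of topology, and finitary by ($\ast$).
\end{proof}

\subsection{The equivalence}

Two more lemmas remain.

\begin{lemma} \label{lem:ff}
The functor $\omega \colon \cB \to \bS(G)$ is fully faithful.
\end{lemma}

\begin{proof}
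Consider the map $\Hom(X,Y) \to \Hom_G(\omega(X),\omega(Y))$. Both sides turn finite co-products in $X$ into products, so in proving injectivity or surjectivity we may take $X$ to be an atom.

Suppose $u,v \colon X \to Y$ satisfy $\omega(u)=\omega(v)$. Their equalizer $E$ has $\omega(E)=\omega(X) \ne \emptyset$, so $E$ is non-empty, and $u=v$ by Lemma~\ref{lem:atoms}(b). Thus $\omega$ is faithful.

Let $\phi \colon \omega(X) \to \omega(Y)$ be equivariant. Its graph is a single orbit in $\omega(X \times Y)$, so by ($\ast$) it equals $\omega(\Gamma)$ for an atomic summand $\Gamma$ of $X \times Y$. Let $s \colon \Gamma \to X$ and $t \colon \Gamma \to Y$ be the projections. Since $\omega(s)$ is bijective and $\omega$ is faithful, $s$ is monic. It is therefore invertible by axiom~(e), and $\phi=\omega(ts^{-1})$.
\end{proof}

\begin{lemma} \label{lem:surj}
The functor $\omega \colon \cB \to \bS(G)$ is essentially surjective.
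\end{lemma}

\begin{proof}
As $\omega$ preserves finite co-products, it is enough to obtain $G/U$ for each open subgroup $U$. Choose an atom $X$ and a point $x \in \omega(X)$ with $G_x \subset U$, and let $\pi \colon \omega(X) \to G/U$ be the surjection $gx \mapsto gU$. By ($\ast$), the kernel pair of $\pi$ is $\omega(R)$ for a summand $R$ of $X \times X$. By Lemma~\ref{lem:ff}, the set $\Hom(T,R)$ is identified with the set of pairs $u,v \colon T \to X$ such that $\pi \circ \omega(u)=\pi \circ \omega(v)$. So $R$ is an equivalence relation, and by axiom~(h) it is the kernel pair of a map $q \colon X \to Y$.

The maps $\omega(q)$ and $\pi$ now have the same kernel pair, so $G/U$ is isomorphic to the image of $\omega(q)$. This image is an orbit in $\omega(Y)$, and by ($\ast$) it is the value of $\omega$ on an atom.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The group $G$ is admissible by Lemma~\ref{lem:admissible}, and $\omega \colon \cB \to \bS(G)$ is an equivalence by Lemmas~\ref{lem:ff} and~\ref{lem:surj}.
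\end{proof}

\subsection{Complements}

We close with the two refinements mentioned in the introduction.

\begin{remark} \label{rmk:no-h}
Axiom~(h) was used only in Lemma~\ref{lem:surj}. Suppose that $\cB$ satisfies just (a)--(g), that is, it is a non-degenerate $\mathrm{B}$-category in the language of \cite{HS1}. Then $\omega$ is still fully faithful. By ($\ast$), its essential image consists of the finite disjoint unions of sets $G/U$ with $U \in \sE$. In the notation of \cite[\S 2.3]{HS1}, this says that $\cB \cong \bS(G;\sE)$ for the stabilizer class $\sE$. The countable case of this statement is in \cite[Theorem~6.15]{HS1}, and the general case is indicated in \cite[\S 6.5]{HS1} and stated in \cite[\S 3.2]{Sno}.
\end{remark}

\begin{remark} \label{rmk:countable}
Suppose that $X_0, X_1, \ldots$ is a list of all atoms up to isomorphism. Then one tower is enough, and no ultrafilter is needed. Indeed, a splitting map remains one after precomposition with a map of atoms. So, while building the tower, we may replace $A_{n+1}$ by an atomic summand of $A_{n+1} \times X_n$, which is non-empty by axioms (f) and~(g). The functor $F$ of Proposition~\ref{prop:tower} is then non-empty on all atoms, and we can take $\omega=F$. Since $[u]=F(u)[\id_{A_n}]$ for $u \colon A_n \to Y$, the stabilizers of the points $[\id_{A_n}]$ form a basis of neighborhoods of the identity. Thus $G$ is first-countable.
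\end{remark}

\end{document}
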